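\documentclass[12pt]{amsart}
\usepackage{amssymb, enumerate}
\newtheorem{teorema}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}[teorema]{Lemma}
\newtheorem{propos}[teorema]{Proposition}
\newtheorem{corol}[teorema]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defin}[teorema]{Definition}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Ol{\mathcal{O}}
\def\F{\mathcal{F}}
\def\Dc{\mathcal{D}}
\def\p{\partial}
\def\ddb{i\partial\bar\partial}
\def\oli{\overline}
\def\la{\langle}
\def\ra{\rangle}

\title[Grauert type surfaces]{Compactification and deformation of Grauert type surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32J05, 32U10; Secondary 32G05, 32M25, 32V40}
\keywords{Weakly complete surfaces, Levi-flat hypersurfaces, Holomorphic foliations, Compactifications}

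\begin{document}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected noncompact complex surface that has a real analytic plurisubharmonic exhaustion function. Mongodi, Slodkowski and Tomassini proved in \cite{mst} that $X$ is a modification of a Stein space, or is proper over an open curve, or is \emph{of Grauert type}. The last alternative means that the components of the regular levels of the exhaustion are Levi-flat and have dense leaves.

A Grauert type surface has only constant holomorphic functions. Once a compact curve is deleted or a double cover is taken, it has a proper pluriharmonic function $\chi$ \cite{mst}, and the levels of $\chi$ are connected \cite[Theorem 3.1]{some}. These results do not say which surfaces occur. The examples of \cite[Section 2]{mst} and \cite[Section 4]{some} come from flat line bundles and Hopf surfaces, and each of them is the complement of a curve in a compact surface. We prove that, apart from one topological exception, two evidently necessary conditions force a Grauert type surface to be algebraic.

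\begin{theorem*}
Let $X$ be a Grauert type surface such that the components of its regular levels are not circle bundles over a $2$-torus. Then $X$ is quasi-projective if and only if $b_2(X)<\infty$ and every bounded plurisubharmonic function on $X$ is constant.
\end{theorem*}

No K\"ahler metric, line bundle or growth condition is assumed, and there is no arithmetic condition on the foliation. The theorem follows from a compactification result for a single end (Theorem \ref{end}). The corresponding statement for compact leaves is Imayoshi's theorem on the completion of families of Riemann surfaces \cite{ima}. When the leaves are dense there is no base curve, and no map to a moduli space which one could extend. We know of no earlier compactification theorem in this case. Koike \cite{koi} describes proper pluriharmonic functions of this kind inside a given compact K\"ahler manifold; here the compact surface has to be produced.

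In Section 2 we show that every compact slab between two regular levels of $\chi$ is an arbitrarily small deformation of a fibration over an annulus. This holomorphic counterpart of Tischler's theorem \cite{tis} holds with no exception, and it lets us bound the number of critical values of $\chi$ in terms of $b_2$.

Section 3 contains a Schwarz lemma for the Poincar\'e metric of the leaves. It adapts to dense leaves the Weil--Petersson computations of Ahlfors \cite{ahl} and Wolpert \cite{wol}, in the form given by Siu \cite{siu} and Schumacher \cite{sch}. Semipositivity of the leafwise Poincar\'e metric on compact K\"ahler surfaces is due to Brunella \cite{bru}. As a first consequence, we characterize the examples given by flat line bundles.

In Section 4 we compactify the ends. The use of $L^2$ sections and of a B\'ezout estimate goes back to Siu--Yau \cite{sy}, Demailly \cite{dem85} and Mok \cite{mok}. Their theorems require global curvature conditions or a Stein manifold, whereas we work on one end and have only an integral bound on the curvature.

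Section 5 shows by examples that the Main Theorem fails when the levels are $3$-tori. We do not classify the surfaces of the exceptional kind. Ends of that kind occur on complements of cubics in nine-point blow-ups of the plane, by \cite{cfstz} and \cite{koi}.

\section{Grauert type surfaces and fibrations}

Let $W$ be a connected complex surface and $\chi:W\to(t_-,t_+)$ a proper surjective pluriharmonic function. With $d^c=i(\bar\p-\p)$, we write
$$
M_t=\{\chi=t\},\qquad \theta=d^c\chi,\qquad \omega=2\p\chi=d\chi+i\theta,\qquad K=K_W .
$$
The closed holomorphic form $\omega$ defines a foliation $\F$ whose leaves lie in the levels of $\chi$. Since $\chi$ is locally constant on the analytic set $\{\omega=0\}$, its critical values are discrete. A regular level $M_t$ is oriented as the boundary of $\{\chi<t\}$.

\begin{defin}
We call $(W,\chi)$ a \emph{Grauert type pair} if every leaf contained in a regular level is dense in that level. The pair has \emph{higher genus} if its regular levels are not circle bundles over a $2$-torus.
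\end{defin}

By the results of \cite{mst, some} quoted above, a Grauert type surface has at most two ends, and each has a neighbourhood of the form $\{\chi>t\}$ in a Grauert type pair. (If $\chi$ is defined on a double cover and does not descend, the deck transformation exchanges the two ends of the cover.)

\begin{lemma}\label{genus}
In a Grauert type pair, $\kappa=\int_{M_t}\theta\wedge c_1(K)$ does not depend on the regular value $t$. Either $\kappa=0$ and $M_t$ is a circle bundle over a $2$-torus, or $\kappa>0$ and $\pi_1(M_t)$ is not solvable.
\end{lemma}
\begin{proof}
The first claim is Stokes' theorem. The leaves are not compact, so the periods of $\theta$ on $M=M_t$ are not discrete and $b_1(M)\ge2$.

A closed form $\theta'$ on $M$, close to $\theta$ and with rational periods, defines a fibration of $M$ over a circle with connected fibres \cite{tis}. Let $g$ be their genus. The plane bundles $\ker\theta'$ and $\ker\theta$ are isomorphic, and $K|_M$ is dual to the latter. Hence $\int_M\theta'\wedge c_1(K)$ is a positive multiple of $2g-2$.

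Suppose that $g\le1$ for one such $\theta'$. As $b_1(M)\ge2$, the fibre is a torus and the monodromy is unipotent. So $M$ is a circle bundle over a torus and $\pi_1(M)$ is nilpotent. Then $g=1$ for every $\theta'$, and $\kappa=0$. Otherwise $\pi_1(M)$ is not solvable, and the linear form $\int_M\,\cdot\wedge c_1(K)$ is positive on a dense subset of a neighbourhood of $[\theta]$. Therefore it is positive at $[\theta]$.
\end{proof}

\begin{teorema}\label{deform}
Let $\chi$ be a proper pluriharmonic function with connected regular levels. Let $s<t$ be regular values and $Y=\chi^{-1}([s,t])$. There is a smooth family of complex structures $J_\beta$ on the interior of $Y$, with $\beta$ near $0$ in a finite dimensional real vector space, such that
\begin{enumerate}
\item $J_0$ is the given structure, and $\chi$ is pluriharmonic for every $J_\beta$;
\item for a dense set of $\beta$ there is a proper $J_\beta$-holomorphic map $f$ onto an annulus, with $\log|f|$ a positive multiple of $\chi$.
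\end{enumerate}
Near the critical set of $\chi$, the fibres of $f$ define the foliation $\F$.
\end{teorema}
\begin{proof}
Let $Z$ be the zero set of $\omega$ in $Y$. The classes in $H^1(Y,\R)$ that vanish on $Z$ form a subspace which is defined over $\Q$ and contains $[\theta]$. Since $Z$ is a deformation retract of a neighbourhood, this subspace is represented by a vector space of closed real $1$-forms $\beta$, all vanishing on a fixed neighbourhood of $Z$. We look for complex structures in which $\omega_\beta=\omega+i\beta$ has type $(1,0)$.

Let $L$ be the tangent line bundle of $\F$. It is locally generated by a holomorphic vector field $\ell$ with isolated zeros, and it equals $\ker\omega$ off $Z$. Fix a smooth $(1,0)$-field $\xi$ on $Y\setminus Z$ with $\omega(\xi)=1$. For small $\beta$ and a complex tangent vector $v$, set
$$
\pi_\beta(v)=v-\frac{i\beta(v)}{1+i\beta(\xi)}\,\xi .
$$
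Then $\pi_\beta$ is the identity near $Z$, and $\omega(v)=0$ implies $\omega_\beta(\pi_\beta v)=0$. Given a small $L$-valued $(0,1)$-form $\psi=\sum\psi_j\,d\bar x_j\otimes\ell$, consider the almost complex structure whose $(0,1)$-vectors are spanned by
$$
v_j=\pi_\beta\big(\p/\p\bar x_j+\psi_j\ell\big),\qquad j=1,2 .
$$
The form $\omega_\beta$ has type $(1,0)$ for it.

The bracket $[v_1,v_2]$ has type $(1,0)$ for the original structure, and it is annihilated by $\omega_\beta$ because $d\omega_\beta=0$. So, off $Z$, it equals $\pi_\beta(n\ell)$ for a unique function $n$. Where $\beta$ vanishes identically,
$$
n=\frac{\p\psi_2}{\p\bar x_1}-\frac{\p\psi_1}{\p\bar x_2}+\psi_1\,\ell(\psi_2)-\psi_2\,\ell(\psi_1),
$$
and this expression extends across $Z$. Thus integrability follows from the vanishing of one $L$-valued $(0,2)$-form $\mathcal N(\beta,\psi)$. We have $\mathcal N(0,0)=0$, and the derivative in $\psi$ at $(0,0)$ is $\bar\p$.

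Choose Hermitian metrics and put $\psi=\bar\p^*u$, where $u$ is an $L$-valued $(0,2)$-form of class $C^{2,1/2}$ vanishing on the boundary of $Y$. On such forms $\bar\p\bar\p^*$ is a Laplacian with Dirichlet conditions. An element of its kernel satisfies $\bar\p^*u=0$, so it corresponds to a holomorphic section of $L^*$ vanishing on the boundary, and is zero. Being self-adjoint, $\bar\p\bar\p^*$ is an isomorphism onto the forms of class $C^{0,1/2}$. The implicit function theorem gives a solution $u_\beta$ of $\mathcal N(\beta,\bar\p^*u)=0$, with $u_0=0$, and it is smooth by elliptic regularity.

We obtain complex structures $J_\beta$ for which the closed $(1,0)$-form $\omega_\beta$ is holomorphic. As $\mathrm{Re}\,\omega_\beta=d\chi$, this proves (1). The $\beta$ with $[\theta+\beta]\in2\pi H^1(Y,\Q)$ are dense. For these, $f=\exp\big(N\int\omega_\beta\big)$ is single valued for a suitable integer $N>0$, and we can arrange that $|f|=e^{N\chi}$.
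\end{proof}

\begin{propos}\label{betti}
In a Grauert type pair of higher genus, $\chi$ has at most $b_2(W)+1$ critical values.
\end{propos}
\begin{proof}
Let $Y=\chi^{-1}([s,t])$ with $s,t$ regular. Take $f$ as in Theorem \ref{deform} on a slightly larger slab, and let $f=h\circ f'$ be its Stein factorization.

If $h$ were ramified, a whole fibre of $f'$ would lie in the critical set of $\chi$. The nearby fibres would then be compact leaves of $\F$, some of them in regular levels, which is impossible. So $h$ is an unramified covering of an annulus, and we may assume that $f$ has connected fibres. Its general fibre $C$ has genus at least $2$ by Lemma \ref{genus}.

The Euler characteristic of $Y$ is the sum, over the singular fibres, of the amounts by which their Euler characteristics exceed that of $C$. Each amount is positive \cite[III.11.4--11.5]{bhpv}, and each critical level contains a singular fibre. Hence $(s,t)$ contains at most $b_2(Y)+1$ critical values.

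It remains to see that $H_2(Y,\Q)\to H_2(W,\Q)$ is injective. As $W$ is obtained from $Y$ by attaching slabs, it suffices to prove that $H_3(Y,M_s;\Q)=H_3(Y,M_t;\Q)=0$ for every slab. By duality, this means that $H^1(Y,\Q)$ injects into the cohomology of each boundary component.

Take a class that vanishes on one boundary component, hence on $C$. On the complement of the singular fibres it is pulled back from the punctured annulus. It has no period around a puncture, because a multiple of a small loop there lifts to the boundary of a disc in $Y$. Since removing curves is injective on $H^1$, the class is pulled back from the annulus. The boundary component maps onto a generating circle with connected fibres, so the class is zero.
\end{proof}

\section{The Poincar\'e metric of the leaves}

In this section $(W,\chi)$ is a Grauert type pair of higher genus without critical points, and $A=2\pi\kappa>0$. We use local coordinates $(z,\tau)$ with $\omega=d\tau$, and identify $K$ with the cotangent bundle of $\F$ by $dz\wedge d\tau\leftrightarrow dz$.

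\begin{teorema}\label{schwarz}
The bundle $K$ has a smooth Hermitian metric whose curvature form $\Theta$ is semipositive on $W$ and positive on the leaves. Moreover,
\begin{enumerate}
\item if $\chi(W)=(0,\infty)$, then $\int_{\{\chi>1\}}\Theta^2\le A$;
\item if $\chi(W)=\R$, then $\Theta^2\equiv0$.
\end{enumerate}
\end{teorema}

We first construct the metric.

\begin{lemma}\label{poincare}
Every leaf carries a complete conformal metric of curvature $-2$, and these metrics form a smooth metric on the tangent bundle of $\F$.
\end{lemma}
\begin{proof}
The holonomy of $\F$ on $M_t$ is given by a dense group of translations. So every invariant transverse measure is a multiple of $\theta$, and its Euler characteristic is negative by Lemma \ref{genus}. Candel's theorem \cite[Theorem 4.1]{can} says that a compact lamination by Riemann surfaces with this property has a continuous leafwise conformal metric of constant negative curvature.

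To prove smoothness, take real vector fields on which $\omega$ has the constant values $1$ and $i$. Their flows preserve $\F$. Given a leaf $\Lambda$, they yield a local diffeomorphism $\Lambda\times\{|\zeta|<\epsilon\}\to W$ that maps each $\Lambda\times\{\zeta\}$ diffeomorphically onto a leaf. A smooth leafwise Hermitian metric pulls back to metrics $g_\zeta$ on $\Lambda$, of curvature $k_\zeta$. They have bounded geometry, and all their derivatives in $\zeta$ are uniformly bounded.

The metric $e^ug_\zeta$ has curvature $-2$ when $\Delta_{g_\zeta}u=2k_\zeta+4e^u$. For $\zeta=0$ there is a bounded solution. The linearization $\Delta_{g_0}-4e^u$ is an isomorphism between the spaces of bounded functions of classes $C^{k+2,1/2}$ and $C^{k,1/2}$, by the maximum principle and the Schauder estimates. The implicit function theorem gives bounded solutions depending smoothly on $\zeta$. They define complete metrics, which are the Poincar\'e metrics by uniqueness.
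\end{proof}

Write this metric as $g|dz|^2$, with $g=e^\phi$ and $\phi_{z\bar z}=g$. It induces the metric $|dz|^2=e^{-\phi}$ on $K$, with curvature $\Theta=\ddb\phi$. Put
$$
a=-\phi_{\tau\bar z}/g,\qquad V=\p_\tau+a\p_z,\qquad \mu=a_{\bar z},\qquad b=\oli Va,\qquad c=\phi_{\tau\bar\tau}-g|a|^2,
$$
and $\Delta=g^{-1}\p_z\p_{\bar z}$. Then
\begin{equation}\label{theta}
\Theta=ig\,(dz-a\,d\tau)\wedge\oli{(dz-a\,d\tau)}+ic\,d\tau\wedge d\bar\tau .
\end{equation}
So $V$ is the $(1,0)$-field with $\omega(V)=1$ which is $\Theta$-orthogonal to the leaves. The function $c$, the field $b\,\p_z$ and the leafwise Beltrami differential $\mu\,d\bar z\otimes\p_z$ are globally defined.

\begin{lemma}\label{ident}
The following identities hold:
\begin{enumerate}[\rm i)]
\item $V\phi+a_z=0$ and $(g\mu)_z=0$;
\item $gb=-c_{\bar z}$;
\item $c-\Delta c=|\mu|^2$;
\item $(gb_{\bar z})_z=g\,(|\mu|^2)_{\bar z}$.
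\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating $\phi_{\tau\bar z}=-ga$ in $z$ gives $g_\tau=-(ga)_z$, which is the first identity in i). Its derivative in $\bar z$ is the second.

Since $\phi_{z\bar\tau}=-g\bar a$, we have $c=\phi_{\tau\bar\tau}+a\phi_{z\bar\tau}$. Hence
$c_{\bar z}=-(ga)_{\bar\tau}-g\bar a\mu+ag_{\bar\tau}=-gb$, which is ii).

Next, $\oli VV\phi=c+b\phi_z$ and
\begin{equation}\label{Vaz}
\oli V(a_z)=b_z-|\mu|^2 .
\end{equation}
By ii), $b_z+\phi_zb=-\Delta c$. So iii) follows on applying $\oli V$ to $V\phi+a_z=0$. Finally, the derivative in $\bar z$ of $b_z+\phi_zb=-\Delta c$ is
$g^{-1}(gb_{\bar z})_z+gb=-(\Delta c)_{\bar z}$. With ii) and iii), this gives iv).
\end{proof}

For a function $f$ on $W$, let $\la f\ra=\int_{M_t}f\,\theta\wedge\Theta$, regarded as a function of $t$. Thus $\la1\ra=A$. By Lemma \ref{ident} i), the field $V$ is divergence free for the volume form
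$$
\Omega=i\omega\wedge\bar\omega\wedge\Theta=2\,d\chi\wedge\theta\wedge\Theta .
$$
Let $\rho$ be a test function and $y\,\p_z$ a smooth leafwise field. The divergence theorem, applied to $\rho(\chi)fV$, to $\rho(\chi)y\,\p_z$ and to their conjugates, gives
\begin{equation}\label{parts}
\la f\ra'=2\la Vf\ra=2\la\oli Vf\ra,\qquad \la g^{-1}(gy)_z\ra=\la g^{-1}(g\bar y)_{\bar z}\ra=0 .
\end{equation}

\begin{lemma}\label{ahlfors}
The function $E=\la|\mu|^2\ra=\la c\ra$ satisfies $(\log E)''\ge 8E/A$ wherever it is positive.
\end{lemma}
\begin{proof}
The two expressions for $E$ agree by Lemma \ref{ident} iii). On leafwise Beltrami differentials, the operators
$$
\Dc\sigma=V\sigma-a_z\sigma,\qquad \oli\Dc\sigma=\oli V\sigma+\oli{a_z}\,\sigma
$$
do not depend on the coordinate $z$. They satisfy
$$
V(\sigma\bar\nu)=(\Dc\sigma)\bar\nu+\sigma\,\oli{\oli\Dc\nu},\qquad
\oli V(\sigma\bar\nu)=(\oli\Dc\sigma)\bar\nu+\sigma\,\oli{\Dc\nu}.
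$$
Put $P=\Dc\mu$ and $Q=\oli\Dc\mu=b_{\bar z}$. Since $(g\bar\mu)_{\bar z}=0$, formula \eqref{parts} gives $\la Q\bar\mu\ra=0$ for all $t$. Consequently
$$
E'=2\la P\bar\mu\ra,\qquad E''=4\la|P|^2\ra+4\la(\oli\Dc P)\bar\mu\ra,\qquad \la(\Dc Q)\bar\mu\ra=-\la|Q|^2\ra .
$$
Integration by parts, with Lemma \ref{ident} iv) and ii), yields
$$
\la|Q|^2\ra=-\la\bar b\,(|\mu|^2)_{\bar z}\ra=\la g^{-1}c_z(|\mu|^2)_{\bar z}\ra=-\la|\mu|^2\Delta c\ra .
$$
We have $[\oli V,V]=b\,\p_z-\bar b\,\p_{\bar z}$. Using \eqref{Vaz}, its conjugate and $\mu_z=-\phi_z\mu$, we find
\begin{align*}
\oli\Dc P-\Dc Q&=b\mu_z-b_z\mu-(\bar b\mu)_{\bar z}+2|\mu|^2\mu\\
&=\mu\,\Delta c-(\bar b\mu)_{\bar z}+2|\mu|^2\mu .
\end{align*}
Again $\la(\bar b\mu)_{\bar z}\,\bar\mu\ra=0$, because $(g\bar\mu)_{\bar z}=0$. Collecting the terms,
$$
E''=4\la|P|^2\ra+8\la|\mu|^2(\Delta c+|\mu|^2)\ra=4\la|P|^2\ra+8\la c|\mu|^2\ra .
$$
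Now $\la c|\mu|^2\ra=\la c^2-c\Delta c\ra\ge\la c^2\ra\ge E^2/A$, and $(E')^2\le4E\la|P|^2\ra$. Hence $EE''-(E')^2\ge8E^3/A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schwarz}]
At a minimum point of $c$ on $M_t$ we have $c\ge|\mu|^2\ge0$, by Lemma \ref{ident} iii). So $\Theta\ge0$ by \eqref{theta}. Also $\Theta^2=4c\,d\chi\wedge\theta\wedge\Theta$.

On an interval $(s,s+l)\Subset\chi(W)$, the function
$$
y(t)=\frac{A\pi^2}{4l^2\sin^2(\pi(t-s)/l)}
$$
solves $(\log y)''=8y/A$ and tends to infinity at both endpoints. By Lemma \ref{ahlfors}, $E/y$ cannot have a maximum greater than $1$. Hence $E\le y$. Letting the interval exhaust $\chi(W)$, we get $E\le A/(4t^2)$ in case (1) and $E=0$ in case (2).
\end{proof}

\begin{corol}\label{flat}
If $\chi(W)=\R$, then a finite unramified cover of $W$ is the complement of the zero section in a unitary flat line bundle of infinite order over a compact Riemann surface.
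\end{corol}
\begin{proof}
Here $\mu=0$ and $c=0$, so $b=0$ and $V$ is holomorphic. It is complete, because $\chi$ is proper and $V\chi$ is constant. The flow of $T=i(V-\oli V)$ preserves $\chi$, $\theta$ and $\Theta$, so it acts on $M_0$ by isometries of $\Theta+i\omega\wedge\bar\omega$. Its closure in the isometry group is a torus.

For $T'$ in the Lie algebra of this torus, $\theta(T')$ is constant. The field $T'-\theta(T')T$ is tangent to the leaves and is a bounded Killing field on each of them. It vanishes, since the hyperbolic plane has no other bounded Killing field. So the flow of $T$ is periodic, and $V$ generates a proper, locally free action of $\C^*$.

The quotient is a compact orbifold curve, on which $\Theta$ induces a hyperbolic metric. Over a finite orbifold cover by a Riemann surface we obtain a principal $\C^*$-bundle. A multiple of $\chi$ is the logarithm of a flat Hermitian norm on it. The monodromy is infinite, because the leaves are not compact.
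\end{proof}

\section{Ends of Grauert type surfaces}

A \emph{compactification of the upper end} of $(W,\chi)$ is a complex surface $\widehat W$ containing $W$ as the complement of a compact curve $D$, such that the sets $\{\chi>t\}\cup D$ form a fundamental system of neighbourhoods of $D$.

\begin{teorema}\label{end}
Let $(W,\chi)$ be a Grauert type pair of higher genus, and $t_0$ a regular value. The following are equivalent:
\begin{enumerate}
\item the upper end has a compactification;
\item $t_+=\infty$ and $b_2(\{\chi>t_0\})<\infty$;
\item $t_+=\infty$ and the critical values of $\chi$ are bounded above.
\end{enumerate}
\end{teorema}

We begin with the properties of any compactification. This first lemma does not need higher genus.

\begin{lemma}\label{divisor}
Suppose that the upper end of a Grauert type pair has a compactification. Then $t_+=\infty$, the curve $D$ is connected, and its intersection matrix has corank one. One can give positive multiplicities to its components so that $\chi=-\nu\log|\sigma|$. Here $\nu>0$ is a constant and $\sigma$ is the canonical section of $\Ol(D)$, with a flat metric. In particular $D^2=0$ and $K_{\widehat W}\cdot D=\kappa/(2\pi\nu)$.
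\end{lemma}
\begin{proof}
If $t_+<\infty$, then $\chi$ extends pluriharmonically across $D$ and has a maximum there, which is absurd. So $-\chi$ extends to a plurisubharmonic function equal to $-\infty$ on $D$. Therefore $dd^c\chi=-2\pi\sum\nu_j[D_j]$, where the $D_j$ are the components of $D$. Each $\nu_j$ is positive, as otherwise $\chi$ would be finite at a general point of $D_j$.

The curve $D$ has a fundamental system of connected neighbourhoods, so it is connected. We have $\sum\nu_jD_j\cdot D_k=0$ for every $k$. By Zariski's lemma \cite[I.2.10]{bhpv}, the kernel of the intersection matrix is the line spanned by $(\nu_j)$, and this line is rational. This gives the multiplicities and the flat metric. The last formula is Stokes' theorem on $\{\chi\ge t\}\cup D$.
\end{proof}

For the next two lemmas, assume that the pair has higher genus, that $\chi(W)=(0,\infty)$, and that there are no critical points. Norms of sections of $K^m$ are taken in the metric of Theorem \ref{schwarz}. A holomorphic section $s$ is called \emph{tempered} if
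$$
\int_{\{\chi>1\}}|s|^\delta e^{-\chi}\,\Omega<\infty\qquad\text{for some }\delta>0 .
$$
The measure $e^{-\chi}\Omega$ is finite. By H\"older's inequality, products of tempered sections are tempered.

\begin{lemma}\label{jets}
For large $m$, there are finitely many tempered sections of $K^m$ which generate the $1$-jets at every point of $M_1$.
\end{lemma}
\begin{proof}
The function $\chi-\log\chi$ is a plurisubharmonic exhaustion of $W$, and $\gamma=\Theta+\ddb e^{-\chi}$ is a K\"ahler form. We use the $L^2$ existence theorem on weakly complete K\"ahler manifolds \cite[Chapter VIII, \S6]{dem}: if a line bundle has a possibly singular metric of curvature at least $\gamma$, then every $\bar\p$-closed $L^2$ form of type $(2,1)$ with values in it is $\bar\p$ of an $L^2$ form.

For $p\in M_1$, choose local coordinates $x$ centred at $p$ and a cut-off function $\rho$ equal to $1$ near $p$. The weight $(m-1)(\phi+e^{-\chi})+6\rho\log|x|$ on $K^{m-1}$ has curvature at least $\gamma$ for large $m$, uniformly in $p$. Given a local holomorphic section $s'$ of $K^m$, solve $\bar\p v=\bar\p(\rho s')$ with this weight. Then $s=\rho s'-v$ is holomorphic, has the same $1$-jet at $p$ as $s'$, and satisfies $\int|s|^2\Omega<\infty$. We conclude by the compactness of $M_1$.
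\end{proof}

\begin{lemma}\label{bezout}
Let $s_0,\dots,s_N$ be tempered sections of $K^m$ with no common zero on $M_1$. Then their common zero set $B$ in $\{\chi>1\}$ is finite, and the map $[s_0:\dots:s_N]:\{\chi>1\}\setminus B\to\PP^N$ has finite volume, counted with multiplicity.
\end{lemma}
\begin{proof}
On an irreducible curve in $B$, the proper function $\chi$ would attain a minimum and so be constant. The curve would be a compact leaf. Hence $B$ is discrete.

Write $|s|^2=\sum|s_j|^2=Ge^{-m\phi}$, where $G$ is the sum of the squared moduli of the local coefficients. For $0<\epsilon\le1$ put
$$
u=\log(|s|^2+\epsilon),\qquad R_\epsilon=m\Theta+\ddb u=\ddb\log(G+\epsilon e^{m\phi}).
$$
Then $R_\epsilon\ge0$, since $\phi$ is plurisubharmonic. Define
$$
I(t)=\int_{M_t}u\,\theta\wedge(R_\epsilon+m\Theta).
$$
We have $R_\epsilon^2-m^2\Theta^2=\ddb u\wedge(R_\epsilon+m\Theta)$, and $\ddb\rho(\chi)=\frac12\rho''(\chi)\,d\chi\wedge\theta$ for a test function $\rho$. Integration by parts gives
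\begin{equation}\label{jensen}
I'(t)=I'(1)+2\int_{\{1<\chi<t\}}R_\epsilon^2-2m^2\int_{\{1<\chi<t\}}\Theta^2 .
\end{equation}
By Theorem \ref{schwarz}, $I'(t)$ has a limit in $(-\infty,+\infty]$ as $t\to\infty$. This is also the limit of $I(t)/t$.

Stokes' theorem on $M_t$ and the concavity of the logarithm give
$$
I(t)=2m\la u\ra-\int_{M_t}\theta\wedge i\p u\wedge\bar\p u\le 2m\la u\ra\le\frac{4mA}{\delta}\log\frac{\la(|s|^2+1)^{\delta/2}\ra}{A}.
$$
For small $\delta$, temperedness implies $\la(|s|^2+1)^{\delta/2}\ra\le Ae^t$ along a sequence $t\to\infty$. So $\lim I'(t)\le4mA/\delta$. As there is no common zero on $M_1$, the number $I'(1)$ stays bounded when $\epsilon\to0$. By \eqref{jensen}, the mass of $R_\epsilon^2$ on $\{\chi>1\}$ is bounded independently of $\epsilon$.

The potentials of $R_\epsilon$ decrease to $\log G$, which has isolated singularities. Hence $R_\epsilon^2\to(\ddb\log G)^2$ weakly, and the limit has an atom of mass at least $(2\pi)^2$ at each point of $B$ \cite[Chapter III, \S\S4 and 7]{dem}. Off $B$, the limit is the square of the pull-back of the Fubini--Study form. Both claims follow.
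\end{proof}

\begin{proof}[Proof of Theorem \ref{end}]
Condition (1) implies (2), by Lemma \ref{divisor} and the triangulability of analytic sets. Condition (2) implies (3), by Proposition \ref{betti}. Assume (3). After shrinking $W$ and adding a constant to $\chi$, we are in the setting of Lemmas \ref{jets} and \ref{bezout}.

\medskip
\emph{Step 1: an immersion of finite volume.}
Take $s_0,\dots,s_N$ as in Lemma \ref{jets}. Put $\Phi_0=[s_0:\dots:s_N]$ and $R=\ddb\log G$. The Wronskians
$$
w_{ij}=\begin{vmatrix}s_i&s_j\\ \p_zs_i&\p_zs_j\end{vmatrix},\qquad
w_{ijk}=\begin{vmatrix}s_i&s_j&s_k\\ \p_zs_i&\p_zs_j&\p_zs_k\\ \p_\tau s_i&\p_\tau s_j&\p_\tau s_k\end{vmatrix}
$$
are holomorphic sections of $K^{2m+1}$ and $K^{3m+1}$. With sums over increasing indices, the Cauchy--Binet formula gives
\begin{equation}\label{binet}
i\omega\wedge\bar\omega\wedge R=\frac{\sum|w_{ij}|^2}{|s|^4}\,\Omega,\qquad
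R^2=2\,\frac{\sum|w_{ijk}|^2}{|s|^6}\,\Omega .
\end{equation}
On each level that avoids $B$ we have $\int_{M_t}\theta\wedge R=mA$, and $R^2$ has finite mass on $\{\chi>1\}$ by Lemma \ref{bezout}. So both quotients in \eqref{binet} are integrable for $e^{-\chi}\Omega$ on $\{\chi>1\}$.By H\"older's inequality, the Wronskians are tempered. The $w_{ijk}$ have no common zero on $M_1$, so by Lemma \ref{bezout} they have none on $\{\chi\ge t_1\}$ for some $t_1>1$. On this set $\Phi_0$ is a holomorphic immersion.

The families $x=(s_lw_{ij})$ and $y=(w_{ijk})$ both consist of sections of $K^{3m+1}$. Consider the immersion
$$
\Phi=\big(\Phi_0,[x:y]\big):\{\chi\ge t_1\}\longrightarrow\PP^N\times\PP^{N'} .
$$
It has finite volume, by Lemma \ref{bezout} applied to its composition with the Segre embedding. Its image avoids the compact submanifold $H=\PP^N\times\{y=0\}$. By \eqref{binet}, the length of $\omega$ in the metric $R$ is a constant multiple of $|x|/|y|$.

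\medskip
\emph{Step 2: $\Phi(p)$ tends to $H$ as $\chi(p)\to\infty$.}
Otherwise there are points $p_n$ with $\chi(p_n)\to\infty$ and $\Phi(p_n)\to q\notin H$. Take a coordinate ball of radius $3r_0$ about $q$ whose closure misses $H$, and pull back its Euclidean metric by $\Phi$. This metric dominates a positive multiple of $R$, and $|x|/|y|$ is bounded on the ball. So $|d\chi|\le C$ on the preimage.

For large $n$, the intrinsic ball $B_n$ of radius $r_0$ about $p_n$ maps into the concentric ball of radius $2r_0$, and $|\chi-\chi(p_n)|\le Cr_0$ on $B_n$. As $\chi$ is proper, $B_n$ is relatively compact in the preimage. After passing to a subsequence, the $B_n$ are disjoint.

Let $v(r)$ be the volume of the intrinsic ball of radius $r\le r_0$ about $p_n$. Since $\Phi$ is a holomorphic immersion, $|\Phi-\Phi(p_n)|^2$ has Riemannian Laplacian $8$. On that ball its gradient has length at most $2r$. The divergence theorem gives $8v(r)\le2rv'(r)$ for almost every $r$. Hence $v(r)/r^4$ is nondecreasing, and $B_n$ has volume at least $\pi^2r_0^4/2$. This contradicts the finiteness of the volume of $\Phi$.

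\medskip
\emph{Step 3: the compactification.}
Choose an open neighbourhood $O$ of $H$ whose closure misses $\Phi(M_{t_1})$. By Step 2, the set $W_O=\Phi^{-1}(O)$ contains $\{\chi>t\}$ for large $t$, and $\Phi:W_O\to O\setminus H$ is a proper immersion. By Remmert's theorem, its image is an analytic set of pure dimension $2$.

Bishop's theorem \cite{bis} says that a pure dimensional analytic set of finite volume, defined outside an analytic subset, has analytic closure. So the closure $\Sigma$ of the image in $O$ is an analytic surface. The compact set $\Sigma\cap H$ is nowhere dense in $\Sigma$.

The map $\Phi$ lifts to the normalization $\Sigma'$ of $\Sigma$, and it is a finite unramified covering over $\Sigma_{\rm reg}\setminus H$. By the theorem of Grauert and Remmert \cite{gr}, a finite unramified covering of the complement of a nowhere dense analytic subset of a normal space extends uniquely to a finite normal branched covering. Let $\widehat W_O\to\Sigma'$ be this extension, and let $D$ be the preimage of $H$. By uniqueness, $\widehat W_O\setminus D=W_O$.

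The analytic set $D$ is compact. The sets $\{\chi>t\}\cup D$ form a fundamental system of neighbourhoods of $D$, by Step 2 and because $\Phi(\{t_1\le\chi\le t\})$ is compact and misses $H$. We glue $\widehat W_O$ to $W$ and resolve the finitely many singular points, all of which lie in $D$. On the resulting smooth surface $D$ has no isolated point, since $\chi$ would extend across it. Thus $D$ is a curve, and (1) holds.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
A quasi-projective surface has finite Betti numbers. Its bounded plurisubharmonic functions extend to a compactification, so they are constant.

Conversely, assume the two conditions. Each end of $X$ has a neighbourhood $\{\chi>t_0\}$ in a Grauert type pair of higher genus, with $t_0$ regular. For $t>t_0$, the function $\max(\chi,t)$, extended by the constant $t$, is plurisubharmonic and nonconstant on $X$. Hence $t_+=\infty$. The Mayer--Vietoris sequence along $M_{t_0}$ shows that $b_2(\{\chi>t_0\})$ is finite.

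By Theorem \ref{end}, $X$ is the complement of a curve in a compact surface $S$. The divisor $D$ added at one end satisfies $D^2=0$ and $K_S\cdot D>0$, by Lemmas \ref{divisor} and \ref{genus}. So $(K_S+nD)^2>0$ for large $n$, and $S$ is projective \cite[IV.6.2]{bhpv}.
\end{proof}

\begin{rem}
The proof uses only the ends of $X$. It applies to every connected surface which, outside a compact set, is a finite disjoint union of upper ends of Grauert type pairs of higher genus. The existence of a real analytic exhaustion is not needed.
\end{rem}

For two ends we get an explicit description.

\begin{corol}\label{two}
The surfaces $W$ of the Grauert type pairs of higher genus with $\chi(W)=\R$ and $b_2(W)<\infty$ are exactly the complements $S\setminus(D_+\cup D_-)$, where
\begin{enumerate}
\item $S$ is a smooth projective surface;
\item $D_+$ and $D_-$ are disjoint, connected, numerically equivalent effective divisors, with $K_S\cdot D_+>0$;
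\item $D_+$ is not contained in a fibre of a surjective morphism from $S$ to a curve.
\end{enumerate}
\end{corol}
\begin{proof}
Compactify both ends as above. The current $dd^c\chi=2\pi(\nu_-D_--\nu_+D_+)$ is exact, so suitable multiples of $D_+$ and $D_-$ are numerically equivalent. If $D_+$ lay in a fibre, Zariski's lemma would show that it is supported on a whole connected component of that fibre. There would then be compact curves in the regular levels of $\chi$, which is impossible.

Conversely, $\Ol(D_--D_+)$ has a flat metric. The logarithm $\chi$ of the norm of its canonical meromorphic section is proper and pluriharmonic on the complement, with image $\R$. Suppose that a regular level contains a compact leaf $C$. Then $C^2=C\cdot D_\pm=0$, so $C$ is numerically proportional to $D_\pm$ by the Hodge index theorem. Three disjoint connected divisors with proportional classes lie in fibres of a morphism onto a curve \cite[Theorem 2.1]{tot}, contrary to (3).

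Hence the periods of $\theta$ are dense on every component of a regular level, and so are the leaves. Thus $\chi^2$ makes the complement a Grauert type surface. The levels of $\chi$ are connected by \cite[Theorem 3.1]{some}, and $\kappa>0$ by Lemma \ref{divisor}.
\end{proof}

\section{A class of examples}

We now show that the exception in the Main Theorem and in Theorem \ref{end} is necessary.

\begin{teorema}\label{example}
There is a Grauert type pair $(W,\chi)$ such that
\begin{enumerate}
\item $\chi(W)=\R$, there are no critical points, and the levels are $3$-tori;
\item $b_2(W)=3$, and bounded plurisubharmonic functions on $W$ are constant;
\item neither end of $W$ has a compactification.
\end{enumerate}
\end{teorema}
\begin{proof}
Choose a Liouville number $\lambda$ on the unit circle, not a root of unity, such that $|\lambda^k-1|\le k^{-2k}$ for infinitely many $k>0$. Put
$$
h(w)=\sum_{k\ge1}k^{-k}w^k,\qquad u(w)=h(w)+h\big(1/(\lambda w)\big),
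$$
and consider the automorphism $F(x,w)=\big(\tfrac12xe^{u(w)},\lambda w\big)$ of $\C^*\times\C^*$.

The function $u$ has mean zero on the circles about the origin. Hence $\frac1n\sum_{j<n}u(\lambda^jw)\to0$ locally uniformly on $\C^*$. It follows that $F$ generates a free and properly discontinuous action, and that $\chi=\log|w|$ is proper on the quotient $W$. The levels are circle bundles over a torus with fundamental group $\Z^3$, so they are $3$-tori. The leaves are the images of the curves $\{w=\mathrm{const}\}$, and they are dense in the levels.

By the maximum principle along the leaves, a plurisubharmonic function on $W$ is constant on each level, so it is a convex function of $\chi$. This proves (1) and (2). It also shows that holomorphic functions on $W$ are constant.

Since $u(1/w)=u(w/\lambda)$, the map $\iota(x,w)=(1/x,1/w)$ conjugates $F$ to $F^{-1}$. It induces an involution of $W$ which exchanges the two ends and acts as $-1$ on $H_1(W,\R)=\R^3$. If one end had a compactification, we could transport it by $\iota$ and obtain a compact surface $S=W\cup D_+\cup D_-$. We may assume that $D_\pm$ have normal crossings.

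The kernel of the surjection $H_1(W,\R)\to H_1(S,\R)$ is spanned by the small loops around the components of $D_\pm$. Those around $D_+$ satisfy the relations given by the intersection matrix, and $\theta$ has nonzero periods on them. By Lemma \ref{divisor} they span a line. Those around $D_-$ span its image under $\iota$, which is the same line. So $b_1(S)=2$, and $S$ has a nonzero holomorphic $1$-form $\eta$, which is closed \cite[IV.2]{bhpv}.

The field $x\p_x$ descends to $W$, so $\eta(x\p_x)$ is a constant $\gamma$. As $\eta$ is closed, its lift to $\C^*\times\C^*$ is
$$
\gamma\,\frac{dx}{x}+\Big(\sum_{k\in\Z}c_kw^k\Big)\frac{dw}{w},
$$
where the series converges on $\C^*$. Let $u_k$ be the Laurent coefficients of $u$. Invariance under $F$ means that $\gamma ku_k=(1-\lambda^k)c_k$ for all $k$. If $\gamma\neq0$, then $|c_k|\ge|\gamma|k^k$ for infinitely many $k>0$, and the series diverges. So $\gamma=0$ and $\eta=c_0\,dw/w=c_0\,\omega$. But $\omega$ has poles on $D_\pm$, so $\eta=0$. This contradiction proves (3).
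\end{proof}

\end{document}
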